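# Two letters are enough: multiple sequence alignment has no $O(n^{k-\delta})$ algorithm unless CNF-SAT has a faster one

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiple sequence alignment is a basic problem of computational biology, and its standard objective is the sum-of-pairs cost. For a fixed number $k$ of sequences of length $n$, dynamic programming finds an optimal alignment in time $O(n^k)$. To our knowledge, no matching lower bound was known for any $k\ge 3$, over any alphabet. For the longest common subsequence of $k$ strings the exponent $k$ is known to be conditionally optimal, but only over an alphabet that grows with $k$. In 2015, Abboud, Backurs and Vassilevska Williams asked whether a constant alphabet suffices.

We settle both problems. Assume that CNF-SAT, with clauses of unbounded width, has no $O^*(2^{(1-\varepsilon)N})$ algorithm for any $\varepsilon>0$. We show that for every $k\ge2$ and $\delta>0$, neither problem can be solved in time $O(n^{k-\delta})$, even on binary strings. The bound for alignment holds for every choice of positive mismatch and gap penalties.

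## 1 Introduction

To align $k$ sequences is to insert gaps into them so that, written one below the other, their columns agree as well as possible. The *sum-of-pairs cost* charges every pair of rows a penalty $\mu$ for each mismatch and a penalty $\gamma$ for each symbol that faces a gap [CL88, Gus97]. For $k=2$ and $\mu=\gamma=1$ the optimal cost is the edit distance. A related objective counts the columns in which all rows carry the same symbol. Its optimum is the length of a *longest common subsequence* ($k$-LCS).

For fixed $k$, both problems are solved in time $O(n^k)$ by a dynamic program that goes back to the 1970s [San75, Gus97]. When $k$ is part of the input, both are NP-hard on binary strings [Mai78, WJ94, BD01, Eli06]. Binary $k$-LCS is also W[1]-hard with parameter $k$ [Pie03]. These results do not determine the exponent for a given $k$.

Tight bounds came from the method that Bringmann [Bri14] developed for the Fréchet distance. It led to quadratic lower bounds for edit distance and LCS [BI15, ABV15], which Bringmann and Künnemann [BK15] proved for two binary strings. For more strings, Abboud, Backurs and Vassilevska Williams [ABV15] ruled out time $O(n^{k-\delta})$ for $k$-LCS over an alphabet of size $O(k)$. They left open whether the alphabet can be independent of $k$, and achieved this only for a local variant of the problem.

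Later bounds for $k$-LCS under weaker assumptions [AHVW16], and for median and center strings [HBGT20], also let the alphabet grow with $k$. None of these papers treats the sum-of-pairs cost for $k\ge3$.

**The hypothesis.** We use the assumption of [Bri14], which also appears in [PW10, CDL+16].

**Hypothesis SETH′.** *For no $\varepsilon>0$ can satisfiability of CNF formulas with $N$ variables and $M$ clauses be decided in time $O^*(2^{(1-\varepsilon)N})$, where $O^*$ suppresses factors polynomial in $N$ and $M$.*

It matters that the clause width is unbounded. Recent preprints refute the Exponential Time Hypothesis, and with it the fixed-width form of SETH [Ope26]; see [Fis26] for an overview. These algorithms do not refute SETH′, which remains open [MIT26, KPS+26].

**Main result.** We show that the exponent of the dynamic program is optimal on the smallest nontrivial alphabet.

**Theorem 1.1.** *Fix $k\ge2$ and rational penalties $\mu,\gamma>0$. Unless SETH′ fails, the minimum sum-of-pairs cost of $k$ binary strings of length at most $n$ cannot be computed in time $O(n^{k-\delta})$ for any $\delta>0$.*

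The bound carries over to larger alphabets, including that of DNA. For example, optimally aligning three DNA sequences under unit costs requires essentially cubic time.

**Extension to common subsequences.** The first half of our reduction does not depend on the objective. A different second half answers the question of [ABV15].

**Theorem 1.2.** *Fix $k\ge2$. Unless SETH′ fails, the length of a longest common subsequence of $k$ binary strings of length at most $n$ cannot be computed in time $O(n^{k-\delta})$ for any $\delta>0$.*

The case $k=2$ of both theorems is due to [BK15]. Our contribution is the case $k\ge3$.

**Outline of the main result.** We follow the plan of [Bri14]. The variables are split into groups, and each input object lists the assignments of one group. Clause gadgets are combined into assignment gadgets, and an OR-gadget lets a monotone traversal select one assignment from each list. With $k$ groups, the objects have size $O^*(2^{N/k})$.

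Two obstacles arise. First, the OR-gadget must steer $k-1$ independent offsets, for which [ABV15] uses additional letters for every string. We instead treat one string as a *program* and the others as *tapes*. The program contains places where a tape may advance at either of two speeds, and places where all tapes must advance in step. Run lengths alone can express this distinction.

Second, a clause depends on all $k$ groups, whereas the cost is a sum over pairs. We give each tape a local choice between two ways of aligning with the program string. One tape always pays a fee for the second way, and every other tape can profit from that way only by following this tape. The fee is recovered with a surplus exactly when all tapes read a 1.

We borrow several further devices. Dummy gadgets that equalize the value of unsuccessful choices appear in [BI15, ABV15]. The nested order of the offsets comes from [ABV15], and the use of long runs as guards from [BK15]. Sidon sets are a standard tool for excluding unintended shifts.

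**Remark: Orthogonal Vectors.** In $k$-OV we are given $k$ sets of $\nu$ vectors in $\{0,1\}^M$. The task is to choose one vector from each set so that every coordinate is zero in some chosen vector. CNF-SAT reduces to this problem by splitting and listing [Wil05, PW10]. Our construction uses a partial assignment only through the set of clauses it satisfies, so it applies verbatim to $k$-OV. Both theorems therefore hold under the weaker assumption that $k$-OV has no $O(\nu^{k-\delta}M^{O(1)})$ algorithm.

**Organization.** Section 2 fixes notation. Section 3.1 turns a formula into a program and tapes, and Section 3.2 encodes these as binary strings to prove Theorem 1.1. Section 4 gives a second encoding, which proves Theorem 1.2.

## 2 Preliminaries

Throughout, $k\ge2$ is a constant and $q:=k-1$. We write $[q]=\{1,\dots,q\}$, and $\mathtt 0^\ell$ and $\mathtt 1^\ell$ for runs of length $\ell$. Positions in a string are numbered from 0.

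**Alignments.** An *alignment* of $k$ strings is a matrix with $k$ rows whose entries are letters or gaps, such that deleting the gaps from each row gives the corresponding string. In each column, a pair of rows costs $0$ if its entries are equal, $\mu$ if they are different letters, and $\gamma$ if exactly one is a gap. The *cost* of the alignment is the sum over all columns and unordered pairs of rows.

A symbol of row $X$ is *matched in* row $X'$ if $X'$ has the same letter in that column. Let $\mathrm{miss}(X,X')$ be the number of symbols of $X$ that are not matched in $X'$. Put $\kappa:=\min\{\mu,2\gamma\}$.

**Lemma 2.1.** *In any alignment, the pair of rows $X,X'$ costs at least*
$$\gamma(|X'|-|X|)+\kappa\cdot\mathrm{miss}(X,X').$$
*Equality holds if $\mu\le2\gamma$ and no symbol of $X$ faces a gap in $X'$. It also holds if $\mu\ge2\gamma$ and the two rows have no mismatch.*

*Proof.* Suppose that $e$ symbols of $X$ face a gap and $f$ face a different letter. Then $\mathrm{miss}(X,X')=e+f$, and $|X'|-|X|+e$ symbols of $X'$ face a gap. The pair thus costs exactly $\gamma(|X'|-|X|)+2\gamma e+\mu f$. ∎

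**Satisfiability.** Let $\varphi$ be a CNF formula with $N$ variables and clauses $C_1,\dots,C_M$. We may assume that $M\ge2$ and that $k$ divides $N$. Split the variables into groups $V_0,\dots,V_q$ of equal size. Let $\nu:=2^{N/k}$, and list the assignments of $V_h$ as $a_h^0,\dots,a_h^{\nu-1}$. For a partial assignment $a$, let $\mathrm{sat}(a,C)$ be 1 if $a$ makes some literal of $C$ true, and 0 otherwise.

## 3 Sum-of-pairs alignment

### 3.1 The basic reduction: programs and tapes

A *program* is a sequence of instructions, each of which is $\mathsf{read}(0)$, $\mathsf{read}(1)$ or $\mathsf{switch}$. It runs on binary strings $t_1,\dots,t_q$, called *tapes*. Each tape has a head that starts at its left end. An *execution* processes the instructions in order.

- On $\mathsf{read}(b)$, every head consumes one bit. The instruction *scores* if $b$ and all $q$ consumed bits are 1.
- On $\mathsf{switch}$, the execution chooses $r\in\{0,\dots,q\}$. Heads $1,\dots,r$ are *slow* and consume one bit each. Heads $r+1,\dots,q$ are *fast* and consume two bits each.

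At the end, every tape must be consumed exactly. The *score* of an execution is its number of scoring instructions.

A *block* is a maximal sequence of consecutive reads, which we identify with the string $w$ of their arguments. For a tuple $\pi$ of positions with $0\le\pi_h\le|t_h|-|w|$, define
$$\mathrm{score}(w,\pi):=\bigl|\{x: w[x]=t_1[\pi_1+x]=\dots=t_q[\pi_q+x]=1\}\bigr|.$$

**Clause gadgets.** For an assignment $a$ of $V_h$ and a clause $C$, let $CG(a,C)$ be the string of length $k$ with
$$CG(a,C)[i]:=\begin{cases}1&\text{if } i<h,\\ \mathrm{sat}(a,C)&\text{if } i=h,\\ 1-\mathrm{sat}(a,C)&\text{if } i>h.\end{cases}$$

**Lemma 3.1.** *Let $a_h$ be an assignment of $V_h$ for $0\le h\le q$. The strings $CG(a_h,C)$ have a common 1 in exactly one position if $(a_0,\dots,a_q)$ satisfies $C$, and in no position otherwise.*

*Proof.* They have a common 1 in position $i$ if and only if $i$ is the smallest index with $\mathrm{sat}(a_i,C)=1$. ∎

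**Assignment gadgets.** Set
$$D:=kM+(M-1),\qquad p_i:=i+2Di^2\quad(i\in[D]),\qquad \Lambda:=2p_D .$$
A *gadget* is a binary string of length $\Lambda$ that is 0 outside the positions $p_1,\dots,p_D$, which we call *slots*. The slots are spaced so that shifted gadgets hardly overlap.

**Lemma 3.2.** *If $\theta\not\equiv0\pmod\Lambda$, then at most one pair $(i,j)$ satisfies $p_j-p_i\equiv\theta\pmod\Lambda$.*

*Proof.* All differences lie strictly between $-\Lambda/2$ and $\Lambda/2$. So $\theta$ determines the nonzero integer $p_j-p_i=(j-i)+2D(j^2-i^2)$. Since $|j-i|<D$, its residue modulo $2D$ determines $j-i\ne0$. It then determines $j^2-i^2$, and hence $j+i$. ∎

For an assignment $a$ of $V_h$, the gadget $AG(a)$ holds the string $CG(a,C_1)\cdots CG(a,C_M)$ in its first $kM$ slots. Its last $M-1$ slots hold 1 if $h=0$, and 0 otherwise. The *idle gadget* has ones exactly in the last $M-1$ slots.

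**OR-gadget.** For $h\in[q]$, tape $t_h$ is a concatenation of $\nu(4q+4h+2)$ gadgets, numbered from 0. Gadget number $2j$ is idle, and gadget number $2j+1$ is $AG(a_h^{j\bmod\nu})$.

A *stride* is a sequence of $\Lambda$ switches. Let $E:=2q\nu$. The program consists of:

1. $E$ strides;
2. for $i=0,\dots,\nu-1$, a *unit* made of a stride, the block $AG(a_0^i)$, and another stride;
3. $E$ more strides.

There are $\nu$ blocks, each with at most $D$ instructions $\mathsf{read}(1)$. The program and the tapes have length $O(\nu M^3)$ and can be written down in time $O^*(\nu)$.

**Correctness.** The next two lemmas, together with these size bounds, are all that we use later.

**Lemma 3.3.** *If $\varphi$ is unsatisfiable, then $\mathrm{score}(w,\pi)\le M-1$ for every block $w$ and every $\pi$.*

*Proof.* Suppose first that $\pi_h\not\equiv0\pmod\Lambda$ for some $h$. A position that contributes to the score is a slot $p_i$ with $\pi_h+p_i\equiv p_j\pmod\Lambda$ for some $j$. By Lemma 3.2, the score is at most $1\le M-1$.

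Otherwise every head reads exactly one gadget. If one of these is idle, only the last $M-1$ slots can contribute. If none is idle, then by Lemma 3.1 the score is the number of clauses satisfied by some assignment of $\varphi$, which is at most $M-1$. ∎

**Lemma 3.4.** *If $\varphi$ is satisfiable, then some execution has score $\nu(M-1)+1$.*

*Proof.* Let $(a_0^{i_0},\dots,a_q^{i_q})$ satisfy $\varphi$. We keep the speeds constant within each stride, so that a head passes one gadget in a stride if it is slow, and two if it is fast. For $h\in[q]$, choose the integer $f_h$ with
$$2\nu(h-1)\le f_h<2\nu h,\qquad E+f_h+4i_0+2\equiv 2i_h+1\pmod{2\nu}.$$
Put $f_h':=2\nu(2h-1)-f_h$, so that $2\nu(h-1)<f_h'\le 2\nu h$.

Head $h$ is fast in exactly the first $f_h$ of the initial strides and the first $f'_h$ of the final strides. Both numbers lie in $[0,E]$ and increase with $h$, so these choices are permitted. In unit $i_0$, all heads are fast in the first stride and slow in the second. In every other unit, all heads are slow in the first stride and fast in the second.

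Every unit consumes four gadgets. Head $h$ therefore consumes $2E+f_h+f_h'+4\nu=\nu(4q+4h+2)$ gadgets, which is its whole tape.

In a unit $i\ne i_0$, head $h$ reads gadget number $E+f_h+4i+1$ during the block. This number is even, so all heads read idle gadgets and the block scores $M-1$. In unit $i_0$, head $h$ reads gadget number $E+f_h+4i_0+2$, which is $AG(a_h^{i_h})$. By Lemma 3.1 this block scores $M$. ∎

### 3.2 Encoding by binary strings

**Construction of the strings.** Set
$$G:=3q^2D,\qquad P:=3G,\qquad \alpha_h:=h\quad(1\le h<q),\qquad\alpha_q:=2q-1 .$$
For $h\in[q]$, we obtain $U_h$ from $t_h$ by replacing every bit $b$ with the *cell*
$$\mathtt 0^{\,h+b}\;\mathtt 1^{\alpha_h}\;\mathtt 0^{P}\;\mathtt 1^{P}.$$
We obtain $Y$ from the program by replacing every instruction with a *piece*:
$$\mathsf{read}(b)\mapsto \mathtt 1^{3q}\,\mathtt 0^{P+3qb}\,\mathtt 1^{P},\qquad\quad \mathsf{switch}\mapsto \mathtt 1^{3q}\,\mathtt 0^{P}\,\mathtt 1^{P}\,\mathtt 1^{3q+2P}.$$
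The run of zeros in the piece of instruction $j$ is its *window* $Z_j$. The $k$ strings $Y,U_1,\dots,U_q$ have length $O(\nu M^4)$.

**Intuition.** A good alignment matches $P$ zeros in every window and almost all ones of $U_h$. The piece of a read has room for the ones of one cell, and the piece of a switch has room for those of two cells.

The window of $\mathsf{read}(1)$ can also take the first $h+b$ zeros of a cell, at the price of the $\alpha_h$ ones that follow them. For cells with bits $b_1,\dots,b_q$, the resulting gains are
$$h+b_h-\alpha_h=\begin{cases}b_h&\text{if }h<q,\\ b_q-(q-1)&\text{if }h=q.\end{cases}\tag{1}$$
Their sum is 1 if all bits are 1, and at most 0 otherwise. A string $U_g$ with $g<q$ cannot collect its gain without $U_q$, because its additional zeros would be unmatched in $U_q$.

**Analysis.** Fix an alignment. Let $m_{h,j}$ be the number of zeros of $Z_j$ that are matched in $U_h$. Call a one of $U_h$ *lost* if it is not matched in $Y$, and let $o_h$ be the number of lost ones of $U_h$. The *profit* of the alignment is
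$$\Pi:=\sum_{h\in[q]}\sum_j(m_{h,j}-P)\;-\;\sum_{h\in[q]}o_h\;-\;\sum_{1\le g<h\le q}\mathrm{miss}(U_g,U_h).$$

Let $J$ be the number of instructions and $z_h$ the number of zeros in $U_h$. Then $\mathrm{miss}(U_h,Y)=z_h-\sum_jm_{h,j}+o_h$. Applying Lemma 2.1 to all pairs $(U_h,Y)$ and all pairs $(U_g,U_h)$ with $g<h$ gives
$$\text{cost}\ \ge\ c_0-\kappa\,\Pi,\tag{2}$$
where
$$c_0:=\gamma\sum_h(|Y|-|U_h|)+\gamma\sum_{g<h}(|U_h|-|U_g|)+\kappa\sum_h(z_h-PJ)$$
does not depend on the alignment.

**Lemma 3.5.** *If $\varphi$ is satisfiable, then some alignment has profit $\nu(M-1)+1$ and satisfies (2) with equality.*

*Proof.* Take the execution of Lemma 3.4. We create one column for every symbol of $Y$ and place the symbols of each $U_h$ in these columns. All remaining entries are gaps.

A *bay* is a list of $3q+2P$ columns, divided from left to right into four groups of sizes $q+1$, $2q-1$, $P$ and $P$. To *write* a cell into a bay is to put each of its four runs into the leftmost columns of the corresponding group. Every run fits. We choose bays as follows.

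- For a read that does not score, the bay consists of the leading $\mathtt 1^{3q}$, the first $P$ zeros and the trailing $\mathtt 1^P$ of its piece.
- For a read that scores, the bay is the suffix $\mathtt 0^{P+3q}\mathtt 1^P$ of its piece.
- A switch has two bays, $\mathtt 1^{3q}\mathtt 0^P\mathtt 1^P$ and $\mathtt 1^{3q+2P}$.

At a read, each head writes the cell of the bit it consumes into the bay. At a switch, a slow head writes its cell into the first bay, and a fast head writes its two cells into the two bays. This places all symbols of $U_h$ in order.

Let $g<h$. Every bay used by head $g$ is also used by head $h$. Whatever the bits are, each run of a cell of $U_g$ is at most as long as the corresponding run of a cell of $U_h$. Hence $\mathrm{miss}(U_g,U_h)=0$.

If instruction $j$ does not score, then $m_{h,j}=P$ for all $h$, and no one is lost in its piece. If it scores, then $m_{h,j}=P+h+1$ and $U_h$ loses $\alpha_h$ ones there. By (1), such an instruction contributes exactly 1 to the profit. Thus the profit equals the score of the execution.

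Row $Y$ has no gaps, so for $\mu\le2\gamma$ Lemma 2.1 gives equality in (2). Now let $\mu>2\gamma$. In each column, the letters in rows $U_1,\dots,U_q$ agree with each other. Wherever they differ from the letter of $Y$, move that letter of $Y$ into a new adjacent column of its own. This removes all mismatches and preserves the profit, so Lemma 2.1 again gives equality. ∎

**Lemma 3.6.** *If $\varphi$ is unsatisfiable, then every alignment has profit at most $\nu(M-1)$.*

*Proof.* The *span* of a block $B$ is the interval of columns from the first zero of its first window to the last zero of its last window. Different blocks have disjoint spans. Define
$$\Pi_B:=\sum_{h\in[q]}\sum_{j\in B}(m_{h,j}-P)-o_B-u_B .$$
Here $o_B$ counts the lost ones of $U_1,\dots,U_q$ in the span, and $u_B$ counts the symbols of $U_1,\dots,U_{q-1}$ in the span that are not matched in $U_q$. The window of a switch has only $P$ zeros, so $\Pi\le\sum_B\Pi_B$. It suffices to prove $\Pi_B\le M-1$, and we may assume $\Pi_B>0$.

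A term $m_{h,j}-P$ is positive only if $j$ is $\mathsf{read}(1)$, and then it is at most $3q$. The positive terms of $\Pi_B$ therefore sum to at most $q\cdot D\cdot3q=G$. Since $\Pi_B>0$, we conclude that
$$o_B<G\qquad\text{and}\qquad m_{h,j}>P-G=2G\quad\text{for all }h\in[q],\ j\in B.\tag{3}$$

**Claim 3.7.** *For $h\in[q]$ and $j\in B$, the zeros of $U_h$ that are matched with zeros of $Z_j$ belong to a single cell. Denoting its index by $c_h(j)$, we have $c_h(j+1)=c_h(j)+1$ whenever $j,j+1\in B$.*

*Proof.* Between two zeros of $Z_j$, row $Y$ contains only zeros and gaps, so every one of $U_h$ in these columns is lost. Zeros from different cells enclose a run $\mathtt 1^P$. If two such zeros were matched with $Z_j$, we would have $o_B\ge P$, contradicting (3).

Alignments preserve order, so $c_h(j+1)\ge c_h(j)$. If the two were equal, then by (3) this cell would have more than $4G$ zeros. But a cell has at most $P+q+1\le4G$ zeros.

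Finally, suppose that $c_h(j+1)\ge c_h(j)+2$. Then at least $2P$ ones of $U_h$ lie between a column of $Z_j$ and a column of $Z_{j+1}$. Row $Y$ has only $P+3q$ ones there. Hence $o_B\ge P-3q\ge G$, contradicting (3). ∎

By the claim, the block faces consecutive cells in each $U_h$, starting at some position $\pi_h$. Fix $j\in B$, and let $b_h$ be the bit of cell $c_h(j)$. Let $\Pi_j$ be $\sum_h(m_{h,j}-P)$ minus those contributions to $o_B$ and $u_B$ that lie in the columns from the first to the last zero of $Z_j$. Then $\Pi_B\le\sum_{j\in B}\Pi_j$.

Let $H:=\{h:m_{h,j}>P\}$. If $j$ is $\mathsf{read}(0)$, then $H$ is empty and $\Pi_j\le0$. For $\mathsf{read}(1)$ we distinguish two cases.

*Case $q\notin H$.* For each $g\in H$, at least $m_{g,j}-m_{q,j}\ge m_{g,j}-P$ columns of $Z_j$ contain a zero of $U_g$ but no zero of $U_q$. These zeros are counted in $u_B$ and cancel the term $m_{g,j}-P$. So $\Pi_j\le0$.

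*Case $q\in H$.* Let $h\in H$. Both runs of zeros in cell $c_h(j)$ have length at most $P$, so both contain a zero matched with $Z_j$. The $\alpha_h$ ones between these runs are therefore lost. Moreover, $m_{h,j}-P\le h+b_h$. By (1),
$$\Pi_j\le\sum_{h\in H}(h+b_h-\alpha_h)\le b_1+\dots+b_q-(q-1).$$

In all cases $\Pi_j\le1$, and $\Pi_j>0$ only if $j$ is $\mathsf{read}(1)$ and $b_1=\dots=b_q=1$. Hence $\Pi_B\le\mathrm{score}(B,\pi)$, which is at most $M-1$ by Lemma 3.3. ∎

**Proof of Theorem 1.1.** By (2) and Lemmas 3.5 and 3.6, the minimum cost is less than $c_0-\kappa\nu(M-1)$ if and only if $\varphi$ is satisfiable. The strings and this threshold can be computed in time $O^*(\nu)$, and the strings have length $n=O(\nu M^4)$. An $O(n^{k-\delta})$ algorithm, where we may assume $\delta\le1$, would thus decide satisfiability in time $O^*(\nu^{k-\delta})=O^*(2^{(1-\delta/k)N})$. This contradicts SETH′. ∎

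## 4 Longest common subsequences

We keep the program and tapes of Section 3.1 and change the encoding. A common subsequence will retain most of the program string. Shortening a run of this string now helps all tapes at once, so we give the tapes different capacities.

**Construction.** Let $s:=2qD$. For $h\in[q]$, we obtain $X_h$ from $t_h$ by replacing every bit $b$ with the *cell*
$$\mathtt 0^{\,s+(q-h)D}\;\mathtt 1^{s+b}.$$
We obtain $X_0$ from the program by replacing every instruction with a *piece*:
$$\mathsf{read}(b)\mapsto\mathtt 0^{s}\,\mathtt 1^{s+b},\qquad\quad\mathsf{switch}\mapsto\mathtt 0^{s+qD}\,\mathtt 1^{s}.$$
These strings have length $O(\nu M^4)$. Let $S$ be the number of switches, $R$ the number of reads, and $W$ the number of instructions $\mathsf{read}(1)$. Set
$$K:=D\sum_{h\in[q]}\bigl(2S+R-|t_h|\bigr)+W-\nu(M-1).$$

**Intuition.** Deleting $rD$ zeros from a switch makes it fit into a single cell of each of $X_1,\dots,X_r$. Thus $D$ deletions save one cell, and the tape lengths dictate how many cells must be saved overall. A cell wasted inside a block has to be bought back at a switch, which costs at least as much as the block could gain.

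**Lemma 4.1.** *If $\varphi$ is satisfiable, then $X_0,\dots,X_q$ have a common subsequence of length $|X_0|-K+1$.*

*Proof.* Follow the execution of Lemma 3.4. From a scoring read, keep the whole piece $\mathtt 0^s\mathtt 1^{s+1}$. From any other read, keep $\mathtt 0^s\mathtt 1^s$. In both cases the kept string is a subsequence of the cell consumed by each head.

From a switch with slow heads $1,\dots,r$, keep $\mathtt 0^{s+(q-r)D}\mathtt 1^s$. This is a subsequence of any cell of $X_h$ for $h\le r$. Since $s+qD\le2s$, it is also a subsequence of any two consecutive cells of $X_h$ for $h>r$. The kept symbols therefore form a common subsequence.

Head $h$ is slow at exactly $2S+R-|t_h|$ switches. So we delete $D\sum_h(2S+R-|t_h|)$ symbols from switches and $W-\nu(M-1)-1$ symbols from reads. The total is $K-1$. ∎

**Lemma 4.2.** *If $\varphi$ is unsatisfiable, then every common subsequence of $X_0,\dots,X_q$ has length at most $|X_0|-K$.*

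*Proof.* Fix a common subsequence and an embedding of it into each string. Let $\lambda_j$ be the number of unused symbols in the piece of instruction $j$. We show that $\sum_j\lambda_j\ge K$.

Call $j$ *intact* if at least one zero and at least one one of its piece are used. If $j$ is not intact, then $\lambda_j\ge s=2qD$, and we put $I_{h,j}:=\emptyset$ for all $h\in[q]$. If $j$ is intact, let $I_{h,j}$ be the interval of cells of $X_h$ from the cell that receives the first used symbol of the piece to the cell that receives the last.

The used part of an intact piece starts with a zero and ends with a one, and within a cell all zeros precede all ones. Hence, for each $h$, the nonempty intervals $I_{h,j}$ are disjoint and appear in the order of the instructions. Call a cell *free* if it lies in none of them, and let $F$ be the total number of free cells in $X_1,\dots,X_q$. With $c_j:=\lambda_j+D\sum_h|I_{h,j}|$, we have
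$$\sum_j\lambda_j=\sum_jc_j+DF-D\sum_h|t_h|.\tag{4}$$

*Switches.* We claim that every switch has $c_j\ge2qD$. This is clear if $j$ is not intact. Otherwise, let $r$ be the largest $h$ with $|I_{h,j}|=1$, or 0 if there is none. At most $s+(q-r)D$ zeros of the piece are used, so $\lambda_j\ge rD$. Also $\sum_h|I_{h,j}|\ge r+2(q-r)$. Adding the two bounds proves the claim.

*Reads.* Call a read *straight* if $|I_{h,j}|=1$ for all $h$. A straight read has $c_j=qD+\lambda_j$, and any other read has $c_j\ge(q+1)D$.

*Blocks.* Let $B$ be a block with $W_B\le D$ instructions $\mathsf{read}(1)$. Let $F_B$ count the free cells that lie between the intervals of two intact reads of $B$, so that $\sum_BF_B\le F$. We claim that
$$\sum_{j\in B}(c_j-qD)+DF_B\ \ge\ W_B-(M-1).\tag{5}$$
All terms on the left are nonnegative. If some read of $B$ is not straight, or if $F_B\ge1$, then the left side is at least $D\ge W_B$.

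Otherwise the reads of $B$ occupy consecutive cells of each $X_h$, starting at some position $\pi_h$. An instruction $\mathsf{read}(1)$ has $s+1$ ones, so it has $\lambda_j\ge1$ if one of its cells has bit 0. The left side is then at least $W_B-\mathrm{score}(B,\pi)$, and (5) follows from Lemma 3.3.

Inserting the bound for switches and the sum of (5) over all $\nu$ blocks into (4) gives
$$\sum_j\lambda_j\ \ge\ 2qDS+qDR+W-\nu(M-1)-D\sum_h|t_h|\ =\ K.\qquad∎$$

**Proof of Theorem 1.2.** By Lemmas 4.1 and 4.2, a common subsequence longer than $|X_0|-K$ exists if and only if $\varphi$ is satisfiable. The strings have length $O(\nu M^4)$ and can be built, along with $K$, in time $O^*(\nu)$. As before, an $O(n^{k-\delta})$ algorithm with $\delta\le1$ would decide satisfiability in time $O^*(2^{(1-\delta/k)N})$, contradicting SETH′. ∎

## 5 Conclusion

Under SETH′, the exponent of both sum-of-pairs alignment and $k$-LCS is exactly $k$, for every fixed $k\ge2$ and every alphabet with at least two letters. Three questions remain.

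1. Does the median of $k$ binary strings under edit distance require time $n^{k-o(1)}$? The bound of [HBGT20] uses an alphabet of size $O(k)$.
2. Can Theorems 1.1 and 1.2 be based on satisfiability of formulas or branching programs, as was done for larger alphabets in [AHVW16]?
3. In our instances the optimum changes by only an additive constant. What is the best exponent for approximating the sum-of-pairs cost of binary strings within a factor $1+\varepsilon$?
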